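\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Law}{\mathbb L}
\newcommand{\BL}{\mathbf{BL}}
\newcommand{\BLs}{\mathbf{BL}^{*}}
\newcommand{\fin}[1]{#1_{\mathsf{fin}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\STLC}{\mathsf{ST\lambda C}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}

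\title{On the Cartesian Closure of Generalized Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric semantics for the simply typed $\lambda$-calculus are usually obtained by
weakening a metric axiom or by keeping to a special family of spaces. We show that
neither is necessary. All finitary quantale-valued metric spaces, with the maps that
are Lipschitz on every ball of finite radius, form a cartesian closed category. It has
all small products and coproducts, and ordinary metric spaces with locally Lipschitz
maps embed fully in it. If balls are replaced by neighborhoods, or if distances are
required to be real numbers, the exponential $\R^{\R}$ does not exist. In particular,
the cartesian closure result for locally Lipschitz maps stated by Pistone in 2021 is
false. A variant of our category computes Lipschitz constants compositionally. It lifts
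the Euclidean metric to a metric at every simple type, and the resulting model is fully
abstract.
\end{abstract}

\section{Introduction}

Program equivalence tells us when one program can replace another without any visible
effect. In numerical computation the useful replacements are rarely of this kind. An
integral is replaced by a finite sum, or a function by a polynomial, and what one needs
is a bound on the resulting error. \emph{Program metrics} provide such bounds by
attaching a distance to each type. Following Lawvere \cite{Lawvere}, these distances
need not be numbers: they may take values in any \emph{quantale}.

For a higher-order language like the simply typed $\lambda$-calculus $\STLC$, the
obstacle is that metric spaces and non-expansive maps do not form a cartesian closed
category. There are three standard ways around it. One can restrict the
\emph{language} to a linear or graded one \cite{ReedPierce,Amorim}. One can restrict the
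\emph{spaces}, for instance to ultra-metrics, or to metrics that factor through an
ultra-metric and a valuation \cite[Section~5]{Pistone}. Or one can weaken the
\emph{axioms}, as with differential logical relations \cite{DGY} and the
quasi-quasi-metrics that describe them \cite{DHP}, which are neither reflexive nor
symmetric.

Pistone \cite[Section~6]{Pistone} proposed a fourth way, which gives up none of these
things: keep all generalized metric spaces, let the quantale vary with the type, and
take as morphisms the \emph{locally Lipschitz} maps. Proposition~6.1 of that paper
states that this category is cartesian closed.

Our first contribution is to show that the truth of this statement depends on the
meaning of ``locally''. If it means \emph{on some neighborhood of each point}, as in
\cite{Pistone}, the statement is false. The proposed function space is not an exponential
(Example~\ref{ex:pointwise}), and no other function space is
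(Theorem~\ref{thm:nogo}). If it means \emph{on every ball of finite radius}, the
statement is true, with no further hypothesis on the spaces or on the quantales
(Theorem~\ref{thm:main}). Nothing is lost at first order, since all ordinary metric
spaces, with exactly their locally Lipschitz maps, embed in the resulting category $\BL$
(Theorem~\ref{thm:embed}). The passage to other quantales cannot be avoided: no
countable family of real-valued distances describes $\R^{\R}$
(Proposition~\ref{prop:countable}).

Our second contribution is a cartesian closed category $\BLs$ in which each map carries
an additive \emph{derivative}, that is, a family of Lipschitz constants obeying the chain
rule (Theorem~\ref{thm:star}). It gives every program a $\beta\eta$-invariant error bound,
valid for errors of any size. It also shows that \emph{every} generalized metric lifts to
the full set-theoretic type hierarchy, without the idempotency or the valuations used in
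\cite[Section~5]{Pistone} (Corollary~\ref{cor:total}).

Finally, we prove that programs are dense in the model at all types
(Theorem~\ref{thm:density}). Hence the model is \emph{fully abstract}, and its distances
can be recovered from observations (Theorem~\ref{thm:fa}). The same derivatives also
control a metric that is defined directly from contexts and does not collapse to
contextual equivalence (Theorem~\ref{thm:ctx}).

\paragraph*{Outline}
Section~\ref{sec:motivation} explains the problem and the idea of the solution.
Section~\ref{sec:spaces} fixes the notion of space. In Section~\ref{sec:lip} we compare
the two Lipschitz conditions and prove the main theorem. Derivatives and the
interpretation of $\STLC$ are in Section~\ref{sec:der}, and full abstraction is in
Section~\ref{sec:fa}.

\section{Locality in Higher-Order Metric Semantics}\label{sec:motivation}

\subsection{Pointwise Distances and Evaluation}

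The sup-distance between $\lambda x.\sin(x)$ and $\lambda x.x$ is infinite, although these
programs are almost interchangeable near $0$ \cite{DGY}. A natural remedy is to let the
distance between two functions be a function. In \cite[Section~6]{Pistone}, $Y^{X}$ is
the set of locally Lipschitz maps with the pointwise distance $d(f,g)(x)=b(f(x),g(x))$,
where $b$ is the distance of $Y$. A Lipschitz constant for a map $h:Z\to Y^{X}$ may then
depend on $x$. Unfortunately, this distance is too weak to control evaluation.

\begin{example}\label{ex:pointwise}
Let $F(z,x)=zx/(z^{2}+x^{2})$, with $F(0,0)=0$, and let $h(z)=F(z,-)$. Each $h(z)$ is a
smooth function. We have $h(z)(0)=0$ and, by bounding $\partial F/\partial z$,
\[
|h(z)(x)-h(z')(x)|\leq |z-z'|/|x| \qquad (x\neq 0).
\]
So $h:\R\to\R^{\R}$ is Lipschitz for the pointwise distance, even globally. But $F$ is
not continuous, since $F(z,z)=1/2$ for $z\neq0$. Thus $h$ cannot be uncurried.
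\end{example}

The proof of \cite[Proposition~6.1]{Pistone} fails at this point. It uses the Lipschitz
constant of $h(z)$ near $x$ as if it were also one for $h(z')$, for all $z'$ near $z$.

\subsection{From Points to Regions}

Suppose that $x,y$ range over a set $B$ and $f,g$ over a set $H$ of functions that share
a Lipschitz constant $L$ on $B$. Then
\begin{equation}\label{eq:idea}
|f(x)-g(y)|\ \leq\ \sup_{w\in B}|f(w)-g(w)|\ +\ L\,|x-y| .
\end{equation}
This suggests indexing distances by sets $B$ rather than by points. It also says that
the sets $H$ on which evaluation is Lipschitz are those with a common constant. Such a
set cannot be a neighborhood, because a small perturbation can have a large slope. It
can, however, be a \emph{ball of finite radius} for a suitable quantale. We will add to
the distance a coordinate that contributes nothing to numerical error bounds and only
determines which sets are bounded.

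\section{Generalized Metric Spaces}\label{sec:spaces}

\subsection{Finitary Spaces}

We use the order convention and the finiteness filters of \cite{Pistone}.

\begin{definition}
A \emph{quantale} is a complete lattice $Q$ with a commutative monoid structure $(+,0)$
such that $0$ is the least element and $\alpha+\bigwedge S=\bigwedge_{\beta\in S}
(\alpha+\beta)$ for all $S\subseteq Q$. A \emph{finiteness filter} is a downward closed
submonoid $\fin Q\subseteq Q$. Its elements are called \emph{finite}.
\end{definition}

Addition is monotone and $\alpha\leq\alpha+\beta$. In particular $\alpha+\beta=0$ holds
only if $\alpha=\beta=0$.

\begin{example}
The Lawvere quantale is $\Law=[0,\infty]$, with filter $[0,\infty)$. Similarly one has
$\mathbb N\cup\{\infty\}$, with filter $\mathbb N$. The powerset $\wp(X)$, ordered by
inclusion, is a quantale with $+=\cup$ and $0=\emptyset$. A product of quantales is a
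quantale, and we always give it the product of the filters.
\end{example}

\begin{definition}
A \emph{finitary metric space}, or just a \emph{space}, is a tuple $(X,Q,\fin Q,a)$, where
$a:X\times X\to\fin Q$ satisfies
\[
a(x,y)=0\iff x=y,\qquad a(x,y)=a(y,x),\qquad a(x,z)\leq a(x,y)+a(y,z).
\]
A set $B\subseteq X$ is \emph{bounded} if $\diam B=\bigvee_{x,y\in B}a(x,y)$ is finite.
We write $\fB(X)$ for the set of bounded subsets.
\end{definition}

These are the objects of the category $\mathbf{LL}_{\mathsf{Met}}$ of \cite{Pistone},
except that we do not need the quantales to be continuous lattices. Any symmetric
separated generalized metric space is a space, with $\fin Q=Q$. An \emph{ordinary} metric
space is a space over $\Law$.

By the triangle inequality, a non-empty set is bounded exactly when it lies in a ball of
finite radius, and finite unions of bounded sets are bounded. The \emph{product} of a
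family of spaces is the product set, with the tuple of the distances as its distance.
Its bounded sets are the subsets of products of bounded sets. Unless stated otherwise,
the spaces $X,Y,Z$ have quantales $Q,R,S$ and distances $a,b,c$.

\subsection{Lipschitz Constants}

\begin{definition}
An \emph{L-constant} from $Q$ to $R$ is a monotone monoid homomorphism $\varphi:Q\to R$
with $\varphi(\fin Q)\subseteq\fin R$. It is an L-constant \emph{of $f:X\to Y$ on
$B\subseteq X$} if
\[
b(f(x),f(y))\leq\varphi(a(x,y))\qquad\text{for all }x,y\in B .
\]
\end{definition}

L-constants are closed under composition, finite sums and tupling. An L-constant on a
binary product splits as $\varphi(\gamma,\alpha)=\varphi(\gamma,0)+\varphi(0,\alpha)$. An
L-constant from $\Law$ to $\Law$ has the form $t\mapsto Lt$ on finite $t$, with
$L<\infty$, so for ordinary metric spaces we recover the usual notion. Finally, for any
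finite $\beta\in R$ there is an L-constant $\kappa_{\beta}:Q\to R$, given by
\[
\kappa_{\beta}(0)=0,\qquad \kappa_{\beta}(\alpha)=\beta\quad(\alpha\neq0),
\]
provided that $\beta$ is \emph{idempotent}, i.e.\ $\beta+\beta=\beta$.

\section{Two Lipschitz Conditions}\label{sec:lip}

\subsection{Lipschitz Maps on Neighborhoods}

Fix a class $\mathcal C$ of spaces that contains $\R$ and is closed under finite products.
Suppose that each point of each space comes with a filter of neighborhoods, which is the
usual one in ordinary metric spaces and the product filter in products. In \cite{Pistone}
these filters are generated by the balls of radius $\delta\gg0$. A map is \emph{locally
Lipschitz} if it has an L-constant on some neighborhood of each point. We regard
$\mathcal C$ as a category whose arrows are the continuous locally Lipschitz maps.

\begin{remark}
Continuity is not part of the definition in \cite{Pistone}, but without it these maps do
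not compose. Let $\Delta$ be $\R$ with the discrete metric valued in $\{0,\infty\}$, both
values being declared finite. The identity $\R\to\Delta$ has the L-constant
$\kappa_{\infty}$, and every function $\Delta\to\R$ is locally Lipschitz.
\end{remark}

\begin{theorem}\label{thm:nogo}
If $X\in\mathcal C$ is an ordinary metric space with a non-isolated point, then the
exponential $\R^{X}$ does not exist in $\mathcal C$. In particular, $\mathcal C$ is not
cartesian closed.
\end{theorem}
\begin{proof}
Suppose that $E$ and $\ev:E\times X\to\R$ form an exponential. Let $x_{0}\in X$ be
non-isolated, and let $e_{0}\in E$ be the transpose of the zero function. The map $\ev$
has an L-constant $\varphi$ on a neighborhood $U\times V$ of $(e_{0},x_{0})$. With
$L=\varphi(0,1)<\infty$, the function $\ev(e,-)$ is $L$-Lipschitz on $V$ for every
$e\in U$.

The function $F(z,x)=(L+1)\min\{|z|,a(x,x_{0})\}$ is Lipschitz on $\R\times X$, so it has
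a transpose $h:\R\to E$. Since $F(0,-)=0$, uniqueness of transposes gives $h(0)=e_{0}$.
By continuity, $h(z)\in U$ for some $z\neq0$. Choose $x\in V$ with $0<a(x,x_{0})<|z|$.
Then
\[
(L+1)\,a(x,x_{0})=\ev(h(z),x)-\ev(h(z),x_{0})\leq L\,a(x,x_{0}),
\]
a contradiction.
\end{proof}

The proof does not use monotonicity of L-constants, which is not assumed in
\cite{Pistone}, since an additive map from $[0,\infty)$ to itself is linear.

\subsection{Lipschitz Maps on Balls}

\begin{definition}
The category $\BL$ has all spaces as objects. Its arrows are the functions that have an
L-constant on every bounded set.
\end{definition}

If $\varphi$ is an L-constant of $f$ on $B$, then $\diam f(B)\leq\varphi(\diam B)$. So
arrows preserve boundedness, and therefore compose. Products of spaces are products in
$\BL$.

The next construction lets us choose the bounded sets of a space. A \emph{bornology} on
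$X$ is a family $\fA\subseteq\fB(X)$ that contains all finite sets and is closed under
subsets and finite unions. It is a finiteness filter of $\wp(X)$. Put
\[
\langle\!\langle x,y\rangle\!\rangle=
\begin{cases}\emptyset&\text{if }x=y,\\ \{x,y\}&\text{otherwise,}\end{cases}
\]
and let $X[\fA]$ be the set $X$ with the distance
$(a(x,y),\langle\!\langle x,y\rangle\!\rangle)$, valued in $Q\times\wp(X)$ with filter
$\fin Q\times\fA$. This is a space. Indeed, if $x\neq z$, then $x$ belongs to
$\langle\!\langle x,y\rangle\!\rangle$ when $y\neq x$ and to
$\langle\!\langle y,z\rangle\!\rangle$ when $y=x$, and similarly for $z$.

\begin{lemma}\label{lem:born}
\begin{itemize}
\item[i.] The bounded sets of $X[\fA]$ are exactly the members of $\fA$.
\item[ii.] If $\varphi$ is an L-constant of $f:Z\to X$ on $C$ and $f(C)\subseteq A\in\fA$,
then $\langle\varphi,\kappa_{A}\rangle$ is an L-constant of $f:Z\to X[\fA]$ on $C$. Hence
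the arrows $Z\to X[\fA]$ are the arrows $Z\to X$ that send bounded sets to members of
$\fA$.
\item[iii.] Suppose that $0$ is the only finite idempotent of $R$. If $\psi$ is an
L-constant of $g:X[\fA]\to Y$ on $A$, then $\psi(-,\emptyset)$ is an L-constant of
$g:X\to Y$ on $A$.
\end{itemize}
\end{lemma}
\begin{proof}
i. A set $A$ with at least two points has diameter $(\diam A,A)$ in $X[\fA]$.

ii. Let $z,z'\in C$. If $f(z)\neq f(z')$, then $c(z,z')\neq0$, so
$\langle\!\langle f(z),f(z')\rangle\!\rangle\subseteq A=\kappa_{A}(c(z,z'))$. Conversely,
an arrow into $X[\fA]$ preserves boundedness, and the identity $X[\fA]\to X$ is an arrow.

iii. The element $\psi(0,\langle\!\langle x,y\rangle\!\rangle)$ is finite and idempotent,
so it is $0$.
\end{proof}

We now define the exponential. Call $H\subseteq\BL(X,Y)$ \emph{uniform} if, for every
$B\in\fB(X)$, the set $H(B)=\bigcup_{f\in H}f(B)$ is bounded and the members of $H$ have a
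common L-constant on $B$. Singletons are uniform. Uniform sets are closed under subsets
and, by adding L-constants, under finite unions. Give $\BL(X,Y)$ the distance
\[
d(f,g)(B)=\bigvee_{x\in B}b(f(x),g(x)),\qquad d(f,g)\in R^{\fB(X)}.
\]
The metric axioms for $d$ follow from those for $b$. If $H$ is uniform and $f,g\in H$, then
$d(f,g)(B)\leq\diam H(B)$. So $d$ takes finite values, and the uniform sets form a
bornology $\mathfrak U$. We set
\[
Y^{X}=\BL(X,Y)[\mathfrak U].
\]

\begin{theorem}\label{thm:main}
The category $\BL$ is cartesian closed, with exponentials $Y^{X}$. It has all small
products and coproducts.
\end{theorem}
\begin{proof}
\emph{Evaluation.} By Lemma~\ref{lem:born}.i, a bounded subset of $Y^{X}\times X$ lies in
some $H\times B$ with $H$ uniform and $B$ bounded. Let $\varphi$ be a common L-constant of
$H$ on $B$. For $f,g\in H$ and $x,y\in B$ we have, as in \eqref{eq:idea},
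\[
b(f(x),g(y))\leq b(f(x),g(x))+b(g(x),g(y))\leq d(f,g)(B)+\varphi(a(x,y)).
\]
So $((\rho,A),\alpha)\mapsto\rho(B)+\varphi(\alpha)$ is an L-constant of evaluation on
$H\times B$.

\emph{Currying.} Let $F:Z\times X\to Y$ be an arrow and let $C\in\fB(Z)$. For each
$B\in\fB(X)$ choose an L-constant $\varphi^{B}$ of $F$ on $C\times B$. For $z\in C$, the
function $F(z,-)$ has the L-constant $\varphi^{B}(0,-)$ on $B$, and it maps $B$ into the
bounded set $F(C\times B)$. Since singletons are bounded, $\lambda F:z\mapsto F(z,-)$ takes
its values in $\BL(X,Y)$, and $\lambda F(C)$ is uniform. For $z,z'\in C$ we also have
\[
d(\lambda F(z),\lambda F(z'))(B)\leq\varphi^{B}(c(z,z'),0).
\]
So $\gamma\mapsto(\varphi^{B}(\gamma,0))_{B}$ is an L-constant of $\lambda F$ on $C$ for
the distance $d$. By Lemma~\ref{lem:born}.ii, $\lambda F$ is an arrow $Z\to Y^{X}$. It is
the only function $h$ with $\ev\circ(h\times\mathrm{id})=F$.

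\emph{Coproducts.} Let $X$ be the disjoint union of spaces $(X_{i},Q_{i},a_{i})$, which we
may assume non-empty. Let $r_{i}:X\to X_{i}$ be the identity on $X_{i}$ and constant
elsewhere. Let $\nu(x,y)$ be $0$ if $x,y$ lie in the same summand and $1$ otherwise. Give
$X$ the distance
\[
\big((a_{i}(r_{i}x,r_{i}y))_{i},\ \nu(x,y)\big)\ \in\
\Big(\prod\nolimits_{i}Q_{i}\Big)\times(\mathbb N\cup\{\infty\}),
\]
and let $\fA$ consist of the finite unions of bounded subsets of summands. The injections
$X_{i}\to X[\fA]$ are arrows by Lemma~\ref{lem:born}.ii. Now let $f:X\to Y$ restrict to an
arrow on each $X_{i}$, and let $A=\bigcup_{i\in I_{0}}B_{i}$, with $I_{0}$ finite and
$B_{i}\in\fB(X_{i})$. Choose L-constants $\varphi_{i}$ of $f$ on $B_{i}$. The element
$\delta=\diam f(A)$ is finite. With the convention $\infty\cdot\delta=\top$, the map
$((\alpha_{i})_{i},n,A')\mapsto\sum_{i\in I_{0}}\varphi_{i}(\alpha_{i})+n\cdot\delta$ is an
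L-constant of $f:X[\fA]\to Y$ on $A$.
\end{proof}

\begin{remark}
The coproduct of countably many points is a natural numbers object, so $\BL$ interprets
sum types and G\"odel's System~T. The constructions above only use products, powersets and
a complete chain. Hence the theorem also holds if quantales are required to be continuous,
as in \cite{Pistone}.
\end{remark}

\subsection{Ordinary Metric Spaces}

The arrows $\R^{n}\to\R^{m}$ of $\BL$ are the locally Lipschitz maps. For a general metric
space, being Lipschitz on balls is a stronger condition, but Lemma~\ref{lem:born} removes
the difference. Let $\fK$ be the bornology of relatively compact sets.

\begin{theorem}\label{thm:embed}
The assignment $X\mapsto X[\fK]$ is a full and faithful functor from the category of
ordinary metric spaces and locally Lipschitz maps to $\BL$. It preserves finite products.
If closed balls of $X$ are compact, then $X[\fK]\cong X$.
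\end{theorem}
\begin{proof}
By Lemma~\ref{lem:born}, the arrows $X[\fK]\to Y[\fK]$ are the maps that are Lipschitz on
compact sets and preserve relative compactness. The second condition holds for all
continuous maps. It remains to recall why $f$ is Lipschitz on compact sets exactly when it
is locally Lipschitz. If $f$ is Lipschitz on no neighborhood of $x$, there are
$x_{n},y_{n}\to x$ with $b(f(x_{n}),f(y_{n}))>n\,a(x_{n},y_{n})$, and these points form a
compact set together with $x$. Conversely, suppose that $f$ is locally Lipschitz and that
such pairs lie in a compact set $K$. As $f(K)$ is bounded, $a(x_{n},y_{n})\to0$. A
subsequence of pairs then converges to a single point, near which $f$ is not Lipschitz.

Give $X\times Y$ the sum of the two metrics. Then $(X\times Y)[\fK]$ and
$X[\fK]\times Y[\fK]$ have the same bounded sets, and by Lemma~\ref{lem:born}.ii the
identity is an arrow in both directions. The same lemma gives $X[\fB(X)]\cong X$, which
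proves the last claim.
\end{proof}

So the exponentials ruled out by Theorem~\ref{thm:nogo} all exist in $\BL$. One might hope
to describe the simplest of them by a real-valued metric. This is impossible.

\begin{proposition}\label{prop:countable}
In a full subcategory of $\BL$ that contains $\R$ and is closed under finite products, no
space over $\Law^{P}$ with $P$ countable is an exponential $\R^{\R}$.
\end{proposition}
\begin{proof}
Suppose that $E$ is such an exponential, with distance $(d_{n})_{n\in P}$ and
$P\subseteq\mathbb N$. For $k\geq1$, let $h_{k}:\R\to E$ be the transpose of
$(z,x)\mapsto k\min\{|z|,|x|\}$. All the points $h_{k}(0)$ equal the transpose $e_{0}$ of
the zero function. Since $h_{k}$ is an arrow, $d_{n}(h_{k}(z),e_{0})\to0$ as $z\to0$. Choose
$z_{k}\in(0,1]$ with $d_{n}(h_{k}(z_{k}),e_{0})\leq1$ for all $n\leq k$. The set
$H=\{h_{k}(z_{k})\mid k\geq1\}$ has finite diameter for each $d_{n}$, so it is bounded.
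Thus evaluation has an L-constant on $H\times[0,1]$, and the functions
$x\mapsto k\min\{z_{k},x\}$ share a Lipschitz constant on $[0,1]$. This is false.
\end{proof}

\section{Derivatives}\label{sec:der}

An arrow of $\BL$ has L-constants, but does not say which. We now make them part of the
arrow, so that they can be computed by induction on programs.

\subsection{A Category of Covered Spaces}

\begin{definition}
A \emph{covered space} is a space $X$ with a family $(B_{i})_{i\in I}$ of bounded sets,
called \emph{regions}, whose union is $X$. Let $Y$ be a covered space with regions
$(C_{j})_{j\in J}$. A \emph{bound} from $X$ to $Y$ is a pair $(\mu,\varphi)$, consisting of
a function $\mu:I\to J$ and a family $(\varphi_{i})_{i\in I}$ of L-constants from $Q$ to
$R$. A function $f:X\to Y$ \emph{obeys} this bound if, for all $i$, we have
$f(B_{i})\subseteq C_{\mu(i)}$ and $\varphi_{i}$ is an L-constant of $f$ on $B_{i}$.
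\end{definition}

The category $\BLs$ has covered spaces as objects. Its arrows are the triples
$(f,\mu,\varphi)$ such that $f$ obeys $(\mu,\varphi)$. We call $\varphi$ the
\emph{derivative}. Identities are the obvious ones, and composition is the chain rule:
\[
(g,\nu,\psi)\circ(f,\mu,\varphi)=\big(g\circ f,\ \nu\circ\mu,\
(\psi_{\mu(i)}\circ\varphi_{i})_{i}\big).
\]
The product is $X\times Y$ with regions $B_{i}\times C_{j}$, indexed by $I\times J$. The
terminal object has one point, one region and the trivial quantale.

Let $X\Rightarrow Y$ be the set of functions that obey some bound, with the distance
\[
d(f,g)(i)=\bigvee_{x\in B_{i}}b(f(x),g(x)),\qquad d(f,g)\in R^{I}.
\]
Its regions are indexed by the bounds: the region of $(\mu,\varphi)$ is the set of functions
that obey it. The distance is finite because $f(B_{i})\cup g(B_{i})$ is bounded, and it is
separated because the $B_{i}$ cover $X$. The region of $(\mu,\varphi)$ has diameter at most
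$(\diam C_{\mu(i)})_{i}$. So $X\Rightarrow Y$ is a covered space.

\begin{theorem}\label{thm:star}
The category $\BLs$ is cartesian closed, with exponentials $X\Rightarrow Y$.
\end{theorem}
\begin{proof}
Let $Z$ have regions $(A_{k})_{k\in K}$. To a bound $(\mu,\varphi)$ from $Z\times X$ to $Y$
we associate the bound $(\mu',\varphi')$ from $Z$ to $X\Rightarrow Y$ given by
\begin{equation}\label{eq:curry}
\mu'(k)=\big(\mu(k,-),\ (\varphi_{k,i}(0,-))_{i}\big),\qquad
\varphi'_{k}(\gamma)(i)=\varphi_{k,i}(\gamma,0).
\end{equation}
By additivity this is a bijection between bounds. For the inverse, write
$\mu'(k)=(\nu,\psi)$ and put
\begin{equation}\label{eq:uncurry}
\mu(k,i)=\nu(i),\qquad
\varphi_{k,i}(\gamma,\alpha)=\varphi'_{k}(\gamma)(i)+\psi_{i}(\alpha).
\end{equation}

Let $F:Z\times X\to Y$ be a function. Since the $A_{k}$ cover $Z$, its transpose takes
values in $X\Rightarrow Y$ and obeys $(\mu',\varphi')$ exactly when the following holds for
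all $k$ and $i$: we have $F(A_{k}\times B_{i})\subseteq C_{\mu(k,i)}$ and, for
$z,z'\in A_{k}$ and $x,x'\in B_{i}$,
\[
b(F(z,x),F(z',x))\leq\varphi_{k,i}(c(z,z'),0),\qquad
b(F(z',x),F(z',x'))\leq\varphi_{k,i}(0,a(x,x')).
\]
These inequalities follow by reflexivity if $\varphi_{k,i}$ is an L-constant of $F$ on
$A_{k}\times B_{i}$. Conversely, adding them and using the triangle inequality shows that it
is one. So we have a bijection $\BLs(Z\times X,Y)\cong\BLs(Z,X\Rightarrow Y)$.

For naturality, precompose with $(g,\theta,\chi)\times\mathrm{id}$. This replaces $\mu(k,i)$
by $\mu(\theta(k),i)$ and $\varphi_{k,i}(\gamma,\alpha)$ by
$\varphi_{\theta(k),i}(\chi_{k}(\gamma),\alpha)$. As $\chi_{k}(0)=0$, formula
\eqref{eq:curry} then yields $\mu'\circ\theta$ and $\varphi'_{\theta(k)}\circ\chi_{k}$, as
required.
\end{proof}

The theorem needs no regularity of the maps. Call a covered space \emph{total} if
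$\fin Q=Q$ and the whole space is one of its regions.

\begin{corollary}\label{cor:total}
Total spaces form a cartesian closed subcategory of $\BLs$ in which every function
underlies an arrow. Hence any symmetric separated generalized metric on a set lifts to a
symmetric separated generalized metric on each set of the full type hierarchy over it.
\end{corollary}
\begin{proof}
Let $X,Y$ be total, with $C_{j}=Y$. Every function obeys the bound with $\mu(i)=j$ and
$\varphi_{i}=\kappa_{\top}$. So $X\Rightarrow Y$ consists of all functions and is total.
Products of total spaces are total.
\end{proof}

\begin{remark}
Lemma~5.3 of \cite{Pistone} shows that lifting a metric can force it to be idempotent. There
is no conflict: that lemma concerns specific distances, which compare $f(x)$ with $g(y)$ for
$y$ near $x$. Ours compares $f$ and $g$ at equal arguments, and leaves the variation of each
function to the regions.
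\end{remark}

\subsection{Lipschitz Models}

Fix a set $\mathcal F$ of locally Lipschitz functions $\R^{n}\to\R$, for varying $n\geq1$.
The calculus $\STLC(\mathcal F)$ has the types
$\sigma,\tau::=\Real\mid\sigma\times\tau\mid\sigma\to\tau$, a numeral for each real number,
and a curried symbol $\mathtt f$ for each $f\in\mathcal F$. Reduction is $\beta$-reduction
together with the evaluation of $\mathtt f$ on numerals. As usual, it is confluent and
strongly normalizing, and the closed normal terms of type $\Real$ are the numerals. A
\emph{program} is a closed term.

Let $\sem\Real$ be the Euclidean line, with the non-empty compact intervals as regions.
Theorem~\ref{thm:star} gives a covered space $\sem\sigma$ for each type. We write
$a_{\sigma}$ for its distance, $Q_{\sigma}$ for its quantale and $I_{\sigma}$ for its set of
region indices. Two facts follow by induction on types.
\begin{itemize}
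\item $Q_{\sigma}=\Law^{P_{\sigma}}$, where $P_{\Real}$ is a singleton,
$P_{\sigma\times\tau}=P_{\sigma}\sqcup P_{\tau}$ and
$P_{\sigma\to\tau}=I_{\sigma}\times P_{\tau}$. So $a_{\sigma}$ is a family of ordinary
pseudo-metrics.
\item Any two regions lie in a third. Given $(\mu,\varphi)$ and $(\nu,\psi)$, choose for each
$i$ a region containing those indexed by $\mu(i)$ and $\nu(i)$, and take the L-constant
$\varphi_{i}+\psi_{i}$.
\end{itemize}

We interpret $f\in\mathcal F$ as follows. The region map sends a box $i$ to the interval
$f(i)$. The derivative on $i$ is $\vec\alpha\mapsto L_{f,i}\sum_{j}\alpha_{j}$, where
$L_{f,i}$ is a chosen Lipschitz constant of $f$ on $i$ for the $\ell^{1}$ norm. A numeral $r$
has region $[r,r]$ and derivative $0$. Each term $\Gamma\vdash t:\sigma$ now denotes an arrow
$(\sem t,t^{\sharp},\partial t)$. By \eqref{eq:curry} and \eqref{eq:uncurry}, the derivative
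satisfies
\begin{align*}
\partial(x_{j})_{k}(\gamma)&=\gamma_{j},\\
\partial(\lambda y.t)_{k}(\gamma)(i)&=\partial t_{k,i}(\gamma,0),\\
\partial(t\,u)_{k}(\gamma)&=\partial t_{k}(\gamma)(i)+\psi_{i}(\partial u_{k}(\gamma)),
\qquad\text{where }i=u^{\sharp}(k)\text{ and }(\nu,\psi)=t^{\sharp}(k),
\end{align*}
and it is computed componentwise on pairs and projections.

\begin{theorem}[Soundness]\label{thm:sound}
For every term $\Gamma\vdash t:\sigma$, the function $\sem t$ obeys
$(t^{\sharp},\partial t)$. All three components are invariant under reduction and under
$\eta$-conversion.
\end{theorem}
\begin{proof}
The first claim and invariance under $\beta\eta$ follow from Theorem~\ref{thm:star}. If
$s=f(r_{1},\dots,r_{n})$, then $\mathtt f\,r_{1}\cdots r_{n}$ has value $s$, region $[s,s]$
and derivative $0$, like the numeral $s$.
\end{proof}

\begin{corollary}[contextuality]
Let $t,u:\sigma$ be programs. Some region contains both $\sem t$ and $\sem u$. If $k$ indexes
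such a region, then for every term $x:\sigma\vdash\mathtt C:\tau$,
\[
a_{\tau}(\sem{\mathtt C[t/x]},\sem{\mathtt C[u/x]})\leq
\partial\mathtt C_{k}\big(a_{\sigma}(\sem t,\sem u)\big).
\]
\end{corollary}

Note that $t$ and $u$ need not be close.

\begin{example}\label{ex:sin}
The functions $\sin$ and $\mathrm{id}$ both obey the bound $k$ that sends an interval to its
symmetric hull and has the identity as its L-constants. For $r\geq0$, their distance $\rho$
satisfies $\rho([-r,r])=\rho([r,r])=r-\sin r$. For $\mathtt C=x\,(x\,r)$ the rules above give
$\partial\mathtt C_{k}(\rho)=\rho([-r,r])+\rho([r,r])$. We obtain
$|\sin(\sin r)-r|\leq2(r-\sin r)$. Both sides are $r^{3}/3+O(r^{5})$.
\end{example}

The regions only serve to name L-constants: forgetting them gives the hierarchy of $\BL$.
Let $\fA_{\sigma}$ be the bornology of all subsets of regions of $\sem\sigma$.

\begin{proposition}
The space $\sem\sigma[\fA_{\sigma}]$ is isomorphic to the interpretation of $\sigma$ in $\BL$
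with $\Real$ interpreted by $\R$.
\end{proposition}
\begin{proof}
We argue by induction. The cases of $\Real$ and of products follow from
Lemma~\ref{lem:born}.ii, as in Theorem~\ref{thm:embed}. Put $X=\sem\sigma[\fA_{\sigma}]$,
$Y=\sem\tau[\fA_{\tau}]$ and $E=\sem{\sigma\to\tau}[\fA_{\sigma\to\tau}]$. The only finite
idempotent of $Q_{\tau}$ is $0$. So, by Lemma~\ref{lem:born}, a set of functions is a uniform
subset of $\BL(X,Y)$ exactly when its members obey a common bound. Thus $Y^{X}$ and $E$ have
the same points and the same bounded sets. The coordinates of $a_{\sigma\to\tau}$ are among
those of the distance of $Y^{X}$, so the identity $Y^{X}\to E$ is an arrow by
Lemma~\ref{lem:born}.ii. By the same lemma, evaluation $E\times X\to Y$ is an arrow, since it
obeys a bound. Its transpose is the identity $E\to Y^{X}$.
\end{proof}

\section{Full Abstraction}\label{sec:fa}

Two programs $t,u:\sigma$ are \emph{contextually equivalent} if $\mathtt C\,t$ and
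$\mathtt C\,u$ have the same normal form for every program $\mathtt C:\sigma\to\Real$. By
soundness, this means that $\sem{\mathtt C\,t}=\sem{\mathtt C\,u}$. The distance between two
functions takes all semantic arguments into account, and most of these are not programs. We
must show that they do not create differences that no context can see.

\subsection{Density of Programs}

In this subsection we assume that $\mathcal F$ contains addition, multiplication and binary
maximum. A point of $\sem\sigma$ is \emph{definable} if it is the denotation of a program.

Write $x_{n}\to x$ in $\sem\sigma$ if one region contains $x$ and all the $x_{n}$, and every
coordinate of $a_{\sigma}(x_{n},x)$ tends to $0$. Limits are unique. Call a set \emph{closed}
if it contains the limits of its convergent sequences. This defines a topology on
$\sem\sigma$, which is the usual one on $\R$. We write $\cl$ for its closure operator.

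\begin{lemma}\label{lem:cont}
Every function $f:\sem\sigma\to\sem\tau$ that obeys a bound preserves convergence, and hence is
continuous.
\end{lemma}
\begin{proof}
Let $f$ obey $(\mu,\varphi)$ and let $x_{n}\to x$ inside the region $B_{i}$. The images lie in
the region indexed by $\mu(i)$. Let $\psi:\Law^{P_{\sigma}}\to\Law$ be a coordinate of
$\varphi_{i}$, and put $\rho_{n}=a_{\sigma}(x_{n},x)$. It suffices to show that
$\psi(\rho_{n})\to0$.

Fix an integer $m\geq1$ and put $\omega_{n}=\max\{\rho_{n}-1/m,0\}$, coordinatewise. In each
coordinate only finitely many $\omega_{n}$ are non-zero, so $\omega=\sum_{n}\omega_{n}$ is
finite. By additivity and monotonicity, $\sum_{n}\psi(\omega_{n})\leq\psi(\omega)<\infty$. Let
$\mathbf 1$ be the vector with all coordinates $1$. From $\rho_{n}\leq\mathbf 1/m+\omega_{n}$
we get $\limsup_{n}\psi(\rho_{n})\leq\psi(\mathbf 1)/m$. As $\psi(\mathbf 1)<\infty$ and $m$ is
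arbitrary, we are done.
\end{proof}

In particular, the denotation $g$ of a term with two free variables is continuous in each
variable when the other has any fixed value. Using this once for each variable, we get
\begin{equation}\label{eq:sep}
g(\cl A\times\cl A')\subseteq\cl g(A\times A').
\end{equation}

Call $p\in\sem{\sigma\to\sigma}$ \emph{simple} if $p=e\circ r$, for some $N\geq1$ and some
definable $r\in\sem{\sigma\to\Real^{N}}$ and $e\in\sem{\Real^{N}\to\sigma}$. Let $S_{\sigma}$ be
the set of simple elements.

\begin{lemma}\label{lem:interp}
If $T=\Real^{N}\to\Real^{M}$, then the identity is the limit in $\sem{T\to T}$ of a sequence of
simple elements.
\end{lemma}
\begin{proof}
Let $c_{n}(x)=\max\{-n,\min\{x,n\}\}$, and consider the multilinear interpolation
\[
J_{n}f(x)=\sum_{k\in\{-n^{2},\dots,n^{2}\}^{N}}f(k/n)\,
\prod_{j=1}^{N}\max\{0,\ 1-|n\,c_{n}(x_{j})-k_{j}|\}.
\]
It reads finitely many values of $f$ and combines them by a program, so $J_{n}$ is simple.

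For a box $i\subseteq\R^{N}$, let $\hat\imath$ be the least cube $[-m,m]^{N}$ that contains it,
with $m$ a positive integer. For $x\in\hat\imath$, the value $J_{n}f(x)$ is a convex
combination of values of $f$ at nodes $k/n\in\hat\imath$, with weights that do not depend on
$f$. Hence, for each output coordinate $l$,
\begin{equation}\label{eq:nonexp}
\sup_{x\in i}|J_{n}f(x)_{l}-J_{n}g(x)_{l}|\leq\sup_{x\in\hat\imath}|f(x)_{l}-g(x)_{l}| .
\end{equation}

Let $f$ obey $(\mu,\varphi)$. Then $J_{n}f$ maps $\hat\imath$ into the box $\mu(\hat\imath)$, by
convexity. On finite vectors, $\varphi_{\hat\imath}$ is given by a matrix $(L_{lj})$. On
$\hat\imath$, the function $J_{n}f(x)_{l}$ is continuous and piecewise affine in $x_{j}$. Each of
its slopes is either $0$ or a convex combination of difference quotients of $f_{l}$ in direction
$j$ between nodes of $\hat\imath$. So its slopes are at most $L_{lj}$ in absolute value, and
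$\varphi_{\hat\imath}$ is an L-constant of $J_{n}f$ on $\hat\imath$. Thus $f$ and all the
$J_{n}f$ obey the bound
\[
(\mu,\varphi)^{\wedge}=\big(i\mapsto\mu(\hat\imath),\ (\varphi_{\hat\imath})_{i}\big).
\]
Together with \eqref{eq:nonexp}, this shows that the identity and all the $J_{n}$ obey a single
bound from $\sem T$ to $\sem T$. Its region map is $(\mu,\varphi)\mapsto(\mu,\varphi)^{\wedge}$,
and its L-constants all equal $\rho\mapsto(\rho(\hat\imath))_{i}$.

Finally, let $n\geq m$. The nodes used at $x\in i$ are within $1/n$ of $x$ in each coordinate, so
$|J_{n}f(x)_{l}-f(x)_{l}|\leq\sum_{j}L_{lj}/n$. This is uniform in $x\in i$ and in all $f$ that
obey $(\mu,\varphi)$. So the coordinate $((\mu,\varphi),i,l)$ of $a_{T\to T}(J_{n},\mathrm{id})$
tends to $0$.
\end{proof}

\begin{theorem}[Density]\label{thm:density}
For every type $\sigma$, the definable points are dense in $\sem\sigma$.
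\end{theorem}
\begin{proof}
We first show that $\mathrm{id}\in\cl S_{\sigma}$, by induction on $\sigma$. For $\Real$ the
identity is simple. For $\sigma\times\tau$, apply \eqref{eq:sep} to $g(p,q)=p\times q$, which is
simple when $p$ and $q$ are.

For $\sigma\to\tau$, let $g(p,q)$ be the operator $f\mapsto q\circ f\circ p$. By \eqref{eq:sep}
and the induction hypothesis,
$\mathrm{id}=g(\mathrm{id},\mathrm{id})\in\cl g(S_{\sigma}\times S_{\tau})$. So it is enough to
show that $g(p,q)\in\cl S_{\sigma\to\tau}$ when $p=e\circ r$ and $q=e'\circ r'$ are simple. Let
them factor through $\Real^{N}$ and $\Real^{M}$, and put $T=\Real^{N}\to\Real^{M}$. Then
$g(p,q)=\Psi\circ\Phi$, for the definable maps
\begin{align*}
\Phi&:\sem{\sigma\to\tau}\to\sem T, & \Phi(f)&=r'\circ f\circ e,\\
\Psi&:\sem T\to\sem{\sigma\to\tau}, & \Psi(h)&=e'\circ h\circ r .
\end{align*}
The map $J\mapsto\Psi\circ J\circ\Phi$ is definable, hence continuous, and it sends simple
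elements to simple elements. By Lemma~\ref{lem:interp}, $\Psi\circ\Phi\in\cl S_{\sigma\to\tau}$.

Now let $x\in\sem\sigma$. If $p=e\circ r$ is simple, then $r(x)$ is a tuple of real numbers, so
$p(x)$ is definable. The map $p\mapsto p(x)$ is continuous and $\mathrm{id}\in\cl S_{\sigma}$.
Hence $x$ is in the closure of the definable points.
\end{proof}

\begin{theorem}[Full abstraction]\label{thm:fa}
\begin{itemize}
\item[i.] Two programs $t,u:\sigma$ are contextually equivalent if and only if
$a_{\sigma}(\sem t,\sem u)=0$.
\item[ii.] For programs $t,u:\sigma\to\Real$ and any region $B_{i}$ of $\sem\sigma$,
\[
a_{\sigma\to\Real}(\sem t,\sem u)(i)=\inf_{U}\ \sup\big\{\,|\sem{t\,s}-\sem{u\,s}|\ \big|\
s\text{ a program},\ \sem s\in U\big\},
\]
where $U$ ranges over the open sets containing $B_{i}$, and $\sup\emptyset=0$.
\end{itemize}
\end{theorem}
\begin{proof}
i. If the distance is $0$, then $\sem t=\sem u$, and the programs are equivalent by soundness. We
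prove the converse by induction on the type. The cases of $\Real$ and of products are immediate.
If $t,u:\sigma\to\tau$ are equivalent, so are $t\,s$ and $u\,s$ for every program $s$. Hence
$\sem t$ and $\sem u$ agree on definable points. The set on which they agree is closed, by
Lemma~\ref{lem:cont} and uniqueness of limits. By Theorem~\ref{thm:density} it is all of
$\sem\sigma$.

ii. The function $g(x)=|\sem t(x)-\sem u(x)|$ is definable, hence continuous. The left-hand side
is $\theta=\sup_{B_{i}}g$. Taking $U=\{g<\theta+\varepsilon\}$ shows that the right-hand side is
at most $\theta$. Conversely, let $U\supseteq B_{i}$ be open and let $x\in B_{i}$. The open set
$U\cap\{g>g(x)-\varepsilon\}$ contains $x$, so it contains a definable point. Hence the supremum
is at least $g(x)$.
\end{proof}

Up to currying and projections, part ii describes every coordinate of the distance at every
function type.

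\subsection{A Contextual Metric}

The supremum of $|\sem{\mathtt C\,t}-\sem{\mathtt C\,u}|$ over \emph{all} contexts is $0$ or
$\infty$, as soon as contexts can amplify differences; see \cite{CDL} for the probabilistic
analogue. Bounds let us sort the contexts so that this does not happen. Here $\mathcal F$ is again
arbitrary.

We define a distance $\delta_{\sigma}$, valued in $Q_{\sigma}$, and regions
$(O_{i})_{i\in I_{\sigma}}$ directly on the programs of type $\sigma$. At $\Real$ we use the value
of the normal form: $\delta_{\Real}(t,u)=|\sem t-\sem u|$ and $O_{i}=\{t\mid\sem t\in i\}$. At
product types we use the two projections. At function types we put
\[
\delta_{\sigma\to\tau}(t,u)(i)=\bigvee_{s\in O_{i}}\delta_{\tau}(t\,s,u\,s),\qquad
O_{(\mu,\varphi)}=\{t\mid s\mapsto t\,s\text{ obeys }(\mu,\varphi)\},
\]
where ``obeys'' refers to $\delta$ and the $O_{i}$. So each coordinate of $\delta_{\sigma}(t,u)$
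is, exactly, a supremum of observed differences over a set of applicative contexts.

\begin{theorem}\label{thm:ctx}
The programs of type $\sigma$, modulo contextual equivalence, form a covered space under
$\delta_{\sigma}$. For every term $\Gamma\vdash t:\sigma$, the substitution map
$\vec s\mapsto t[\vec s/\vec x]$ obeys $(t^{\sharp},\partial t)$.
\end{theorem}
\begin{proof}
By induction on types, $\delta_{\sigma}$ is symmetric, vanishes on the diagonal and satisfies the
triangle inequality. Likewise, the regions have finite diameter, any two lie in a third, and
distances and regions are invariant under reduction.

We prove the second claim by induction on $t$. Variables, numerals, pairs and projections are
immediate. For $\lambda y.t$, keep $\vec s$ or $y$ fixed in the bound for $t$. This gives the two
parts of \eqref{eq:curry}. The same argument applies to a symbol $\mathtt f$, whose uncurried form
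obeys its chosen bound. For an application $t\,u$, let $\vec s,\vec s\,'\in O_{k}$ be at distance
$\gamma$, and write $t_{0},u_{0}$ and $t_{1},u_{1}$ for the two substitution instances. Put
$(\nu,\psi)=t^{\sharp}(k)$ and $i=u^{\sharp}(k)$. Then $t_{0},t_{1}\in O_{(\nu,\psi)}$ and
$u_{0},u_{1}\in O_{i}$. So both applications lie in $O_{\nu(i)}$, and
\[
\delta(t_{0}u_{0},t_{1}u_{1})\leq\delta(t_{0}u_{0},t_{1}u_{0})+\delta(t_{1}u_{0},t_{1}u_{1})
\leq\partial t_{k}(\gamma)(i)+\psi_{i}(\partial u_{k}(\gamma)).
\]

In particular every program lies in a region, so $\delta_{\sigma}$ is finite. If $t,u$ are
contextually equivalent, then $\delta_{\sigma}(t,u)=0$, since each coordinate is a supremum of
observed differences. Conversely, suppose $\delta_{\sigma}(t,u)=0$. Let $\mathtt C:\sigma\to\Real$
lie in $O_{(\mu,\varphi)}$ and let $t,u\in O_{i}$. Then
$|\sem{\mathtt C\,t}-\sem{\mathtt C\,u}|\leq\varphi_{i}(0)=0$.
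\end{proof}

At the type $\Real\to\Real$, all arguments are definable and $\delta$ coincides with $a$. So
Example~\ref{ex:sin} shows that $\delta$ takes non-trivial values.

\section{Related Works}

The starting point of this paper is \cite{Pistone}. Finiteness filters, additive Lipschitz
constants between different quantales, and the shape of the formulas \eqref{eq:curry} and
\eqref{eq:uncurry} all come from there. Splitting an additive derivative in order to curry it is
also familiar from automatic differentiation at higher types \cite{Vakar}. What we change is the
notion of locality, and with it the function space.

Differential logical relations \cite{DGY} introduced distances that depend on the input. Dal Lago,
Hoshino and Pistone \cite{DHP} show that they form a cartesian closed category of
quasi-quasi-metric spaces. They also show that their poset of differential prelogical relations
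need not have a greatest element. Theorem~\ref{thm:ctx} does not contradict this: $\delta$ is
contextual in that it is made of observations, and we do not claim that it is the greatest element
of any such poset. Measuring the distance between functions on a region, and transporting regions
along programs, is an idea of Geoffroy and Pistone \cite{GP}, who obtain partial metrics and a lax
closed structure. The indexing of regions at function types also resembles Howard's hereditary
majorizability \cite{Howard}.

Over a fixed quantale and with non-expansive maps, exponentiable spaces are characterized in
\cite{CH}, and cartesian closed subcategories are applied to the $\lambda$-calculus in
\cite{DHLP}. The tropical model of \cite{BP} has locally Lipschitz maps between a particular class
of spaces. In \cite{MP}, partial metrics are used to describe the topology of domain models.

Using bounded sets to obtain cartesian closure is a classical idea. Bornological sets form a
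cartesian closed category (see \cite{BET}). Ad\'amek and Reiterman \cite{AR} describe the cartesian
closed hull of uniform spaces by means of uniform spaces with a bornology, and the exponential of
Theorem~\ref{thm:main} is a Lipschitz analogue of theirs. Fr\"olicher and Kriegl \cite{FK} obtain
cartesian closed categories of sets structured by locally Lipschitz curves and functions; these
objects carry no distance. The additional point here is Lemma~\ref{lem:born}. It absorbs the
bornology into the distance, so that the objects remain metric spaces.

Finally, Theorem~\ref{thm:density} is in the tradition of the Kleene--Kreisel density theorem and of
Normann's work on continuous functionals over the reals \cite{Normann}. In our setting the
approximants must also obey common Lipschitz bounds. Taking one limit for each type constructor
reduces this to the first-order estimate of Lemma~\ref{lem:interp}.

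\section{Conclusion}

We have shown that generalized metric spaces support the whole of $\STLC$, with all the metric axioms
in force, once the Lipschitz condition is imposed on balls. The versions with neighborhoods and with
real-valued distances are both false.

One question is left open. Theorem~\ref{thm:fa} shows that the denotational metric $a$ and the
contextual metric $\delta$ vanish on the same pairs of programs. We have not proved that they are
Lipschitz equivalent on bounded sets at all types. Our density proof uses iterated limits, and it does
not show that each region lies in the closure of the definable points of a single larger region. This
does hold at first-order types, by the proof of Lemma~\ref{lem:interp}. It would also be interesting to
extend the model to general recursion and to probabilistic choice.

\end{document}
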